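\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbb D}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}

\title{Stable derivators without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{hyperref}

\begin{document}

\maketitle

\section{Introduction}

A stable $\infty$-category $\cS$ has many homotopy categories: there is one for the diagrams of each shape $I$, and they are linked by restriction and Kan extension. Grothendieck \cite{Grothendieck}, Heller \cite{Heller} and Franke \cite{Franke} axiomatised such systems of categories. They are now called strong stable derivators, and we say that $\cS$ is a model for the one it defines. This raises two basic questions: does every strong stable derivator have a model, and is the model unique?

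Renaudin \cite{Renaudin} showed that the answer to both is yes for derivators of small presentation, provided one uses combinatorial models. Arlin \cite{Arlin} proved that a functor between $\infty$-categories is an equivalence once it induces an equivalence of derivators. For bare triangulated categories models need not exist. There are the examples of Muro, Schwede and Strickland \cite{MSS}, of Rizzardo and Van den Bergh \cite{RVdB}, and most recently a finite example of D\'iaz Cabrera and Muro \cite{DM}, whose octahedral axiom was verified by He and Le \cite{HL}. To our knowledge none of these has been shown to underlie a derivator. The stable derivators of Lagkas-Nikolos \cite{LN} which have no model fail to be strong. As far as we know, both questions have remained open, even for derivators defined only on finite posets.

We answer both in the negative. Write $\Cat_\kappa$ for the 2-category of categories with fewer than $\kappa$ morphisms, and $e$ for the terminal category.

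\begin{Thm}\label{Thm:Main}
For every regular cardinal $\kappa\geq\aleph_3$ there is a strong stable derivator $\bD$ on $\Cat_\kappa$ such that $\bD(e)$ admits no fully faithful triangle functor into the homotopy category of a stable $\infty$-category.
\end{Thm}

The obstruction lives in the triangulated category $\bD(e)$. So $\bD$ has no model, and neither does its restriction to finite posets, to finite direct categories, or to countable categories.

\begin{Thm}\label{Thm:Two}
For every regular cardinal $\kappa\geq\aleph_3$ there are two inequivalent stable $\infty$-categories, both having $\kappa$-small limits and colimits, whose derivators on $\Cat_\kappa$ are equivalent.
\end{Thm}

When $\kappa$ is inaccessible, these are derivators on all small categories of the universe $V_\kappa$. Their morphism sets need not be small for that universe, but for Theorem \ref{Thm:Main} this can be repaired under a set-theoretic hypothesis.

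\begin{Thm}\label{Thm:Small}
The derivator in Theorem \ref{Thm:Main} can be chosen with the following properties.
\begin{enumerate}
\item Any set of fewer than $\kappa$ objects of $\bD(e)$ lies in an algebraic full triangulated subcategory.
\item If $V=L$ and $\kappa$ is inaccessible but not weakly compact, then all morphism sets in all $\bD(I)$ have cardinality less than $\kappa$.
\end{enumerate}
\end{Thm}

We do not know whether (2) holds without a hypothesis of this kind, nor whether there are countable examples on finite posets.

Groth and \v S\v tov\'\i\v cek \cite[Section 13]{GS} construct the higher triangulations of Maltsiniotis \cite{Malt1} on any strong stable derivator, using only countable posets. Thus Theorem \ref{Thm:Main} also shows that the higher octahedral axioms, even taken all together, do not produce a model.

\begin{Cor}
There is a triangulated category which carries a strong triangulation, so compatible higher triangulations of all orders, but which is neither algebraic nor topological.
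\end{Cor}

Our use of split objects is in the spirit of Hubery's characterisation of derived categories of hereditary categories \cite{Hubery}. He works with objects which split into shifted pieces, so that morphisms are triangular matrices. His Key Lemma then uses the vanishing of one group of morphisms to control a choice for which one would normally need a model. We use a similar device one categorical level higher. We write down an inverse system of split objects with triangular transition matrices, and a single vanishing condition makes the homotopies between their composites unique. This is enough to glue a derivator. On the other hand, the off-diagonal entries form a cocycle which any model would force to be a coboundary.

Two ideas are borrowed. The use of higher derived limits to obstruct realisability comes from the work of Christensen, Keller and Neeman on Adams representability \cite{CKN}; see also \cite{MR}. Gluing along a functor which does not lift to models is also the strategy of \cite{RVdB}.

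The appendices contain the routine verification that derivators are closed under sufficiently filtered colimits, and the facts we need about derived limits.

\section{Derivators and their models}

Throughout, $\kappa$ is an uncountable regular cardinal, and Greek indices $\alpha,\beta,\ldots$ run through the ordinals below $\kappa$. We follow \cite{HTT,HA} for $\infty$-categories. We write $h\cC$ for the homotopy category of $\cC$. If $\cC$ is stable, then $\map(X,Y)$ is the mapping spectrum, so
\[ \pi_r\map(X,Y)=\Hom(X,Y[-r]). \]

A derivator on $\Cat_\kappa$ is a 2-functor $\bD$ from $\Cat_\kappa^\op$ to categories, subject to the following axioms.
\begin{enumerate}
\item[(D1)] $\bD$ sends $\kappa$-small disjoint unions to products.
\item[(D2)] A morphism in $\bD(I)$ is invertible if its restriction to each object of $I$ is invertible.
\item[(D3)] For $u\colon I\to J$, the restriction functor $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
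\item[(D4)] For $D\in\bD(I)$ and $j\in J$, the canonical maps
\[ \operatorname{hocolim}_{(u/j)}D\to(u_!D)_j \quad\textrm{and}\quad (u_*D)_j\to\operatorname{holim}_{(j/u)}D \]
are isomorphisms.
\end{enumerate}
It is strong if $\bD(I\times F)\to\bD(I)^F$ is full and essentially surjective whenever $F$ is the free category on a finite quiver. It is stable if $\bD(e)$ has a zero object, and the cartesian and cocartesian squares coincide.

\begin{Thm}[\cite{Groth,GPS,Lenz,Malt2}]\label{Thm:Ho}
\leavevmode
\begin{enumerate}
\item Let $\cC$ be a stable $\infty$-category with $\kappa$-small limits and colimits. Then $\Ho(\cC)\colon I\mapsto h\Fun(I,\cC)$ is a strong stable derivator on $\Cat_\kappa$. A functor preserving these limits and colimits induces a strict morphism of derivators commuting with all $u_!$ and $u_*$.
\item If $\bD$ is a strong stable derivator, then $\bD(e)$ has a triangulation, depending only on the restriction of $\bD$ to finite posets. For $\Ho(\cC)$ it is the usual triangulation of $h\cC$. Morphisms commuting with all $u_!$ and $u_*$ induce triangle functors.
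\end{enumerate}
\end{Thm}

Note that stable model categories, pretriangulated dg categories and Frobenius categories all have underlying stable $\infty$-categories. Theorem \ref{Thm:Main} therefore excludes models of each of these kinds.

\section{Inverse systems in the presence of a model}

An inverse system $M$ in a category consists of objects $M_\alpha$ and morphisms $p_{\alpha\beta}\colon M_\beta\to M_\alpha$ for $\alpha\leq\beta$, with $p_{\alpha\alpha}=1$ and $p_{\alpha\beta}p_{\beta\gamma}=p_{\alpha\gamma}$. Given such a system in a triangulated category, we call an object $P$ acyclic for $M$ provided
\[ \Hom(P,M_\alpha[r])=0 \quad\textrm{for all }\alpha\textrm{ and all }r\neq0, \]
and
\[ {\lim}^s\Hom(P,M_\alpha)=0 \quad\textrm{for all }s>0. \]

The next result is the only consequence of having a model that we shall use.

\begin{Prop}\label{Prop:lift}
Let $\cT$ be a triangulated category admitting a fully faithful triangle functor to $h\cS$, for some stable $\infty$-category $\cS$. Consider an inverse system $M$ and an exact triangle
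\[ Y'\longrightarrow Y\longrightarrow N\longrightarrow Y'[1] \]
in $\cT$, and assume that
\begin{enumerate}
\item $\Hom(M_\beta,M_\alpha[-r])=0=\Hom(Y',M_\alpha[-r])$ for all $\alpha,\beta$ and all $r>0$;
\item $N$ is an iterated extension of objects $P[-r]$, with $P$ acyclic for $M$ and $r\geq0$.
\end{enumerate}
Then $\lim\Hom(Y,M_\alpha)\to\lim\Hom(Y',M_\alpha)$ is surjective.
\end{Prop}

\begin{proof}
Identify $\cT$ with its image in $h\cS$. By (1) the mapping spaces between the $M_\alpha$ are discrete, so these objects span a full subcategory of $\cS$ which is equivalent to an ordinary category. Hence $M$ lifts to a diagram $\kappa^\op\to\cS$. We obtain an exact functor from $\cS^\op$ to spectra,
\[ L(Z):=\lim_\alpha\map(Z,M_\alpha), \]
together with a natural map $\varepsilon_Z\colon\pi_0L(Z)\to\lim\Hom(Z,M_\alpha)$.

If $P$ is acyclic for $M$, then $\map(P,M_\alpha)$ is a diagram of Eilenberg--Mac Lane spectra. Thus $\pi_{-s}L(P)=\lim^s\Hom(P,M_\alpha)$, and $L(P)$ is concentrated in degree zero. It follows that $L(P[-r])$ is connective for $r\geq0$, and by (2) so is $L(N)$. The exact sequence
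\[ \pi_0L(Y)\longrightarrow\pi_0L(Y')\longrightarrow\pi_{-1}L(N)=0 \]
shows that the first map is onto.

Finally, by (1) the spectra $\map(Y',M_\alpha)$ have no homotopy in positive degrees, so $\varepsilon_{Y'}$ is bijective. The result now follows from the naturality of $\varepsilon$.
\end{proof}

\section{Gluing along an inverse system}\label{Sec:glue}

Let $k$ be a non-zero commutative ring and $\cA$ a small $k$-linear category. Write $\cD(k)$ and $\cD(\cA)$ for their derived $\infty$-categories. Fix full stable subcategories
\[ \cW\subset\cD(k) \quad\textrm{and}\quad \cB\subset\cD(\cA), \]
both closed under $\kappa$-small limits and colimits, and with $k\in\cW$.

For $X\in\cB$ let $\cC(X)$ be the comma $\infty$-category of triples
\[ Z=(W,B,\phi), \qquad W\in\cW,\quad B\in\cB,\quad \phi\colon W\to\RHom(X,B). \]
Since $\RHom(X,-)$ preserves limits, $\cC(X)$ has $\kappa$-small limits and colimits, and both are computed on the components $W$ and $B$. In particular it is stable. Its mapping spectra sit in fibre sequences
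\begin{equation}\label{eq:map}
\map(Z,Z')\longrightarrow\map(W,W')\oplus\map(B,B')\longrightarrow\map(W,\RHom(X,B')).
\end{equation}

The construction is a contravariant functor of $X$. A morphism $X'\to X$ induces a functor $\cC(X)\to\cC(X')$ which leaves $W$ and $B$ unchanged, and so preserves $\kappa$-small limits and colimits.

Set $iB:=(0,B,0)$ and $Y:=(k[-1],0,0)$. By \eqref{eq:map} the exact functor $i\colon\cB\to\cC(X)$ is fully faithful, and
\begin{equation}\label{eq:Y}
\map(Y,iB)\simeq\map(X,B).
\end{equation}
The functor $i$, the object $Y$ and this equivalence are all natural in $X$.

To form the colimit of the $\infty$-categories $\cC(X_\alpha)$ one needs a coherent diagram of objects $X_\alpha$. For their derivators much less is required.

\begin{Lem}[Key Lemma]\label{Lem:key}
Let $(X_\alpha,x_{\alpha\beta})$ be an inverse system in $h\cB$ such that
\[ \Hom(X_\beta,X_\alpha[-1])=0 \quad\textrm{for all }\alpha,\beta. \]
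Then the derivators $\Ho(\cC(X_\alpha))$ form a direct system, whose colimit $\bD$ is a strong stable derivator on $\Cat_\kappa$. Moreover, the following hold.
\begin{enumerate}
\item There are a fully faithful triangle functor $i\colon h\cB\to\bD(e)$, an object $Y\in\bD(e)$, and isomorphisms, natural in $B$,
\[ \Hom(Y,iB)\cong\colim_\alpha\Hom(X_\alpha,B). \]
\item Up to equivalence, $\bD$ depends only on the isomorphism class of the inverse system in $h\cB$.
\item If the inverse system comes from a diagram $\kappa^\op\to\cB$, then $\colim_\alpha\cC(X_\alpha)$ is a model for $\bD$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $h_2\cB$ be the homotopy 2-category of $\cB$, whose groupoids of morphisms are the fundamental groupoids of the mapping spaces. Any morphism $X_\beta\to X_\alpha$ in $h_2\cB$ has automorphism group $\Hom(X_\beta,X_\alpha[-1])=0$. So between two such morphisms there is at most one 2-morphism.

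Choose representatives for the $x_{\alpha\beta}$, with $x_{\alpha\alpha}=1$. For $\alpha\leq\beta\leq\gamma$ there is then exactly one 2-morphism $x_{\alpha\beta}x_{\beta\gamma}\Rightarrow x_{\alpha\gamma}$. For $\alpha\leq\beta\leq\gamma\leq\delta$ the two resulting 2-morphisms
\[ x_{\alpha\beta}x_{\beta\gamma}x_{\gamma\delta}\Rightarrow x_{\alpha\delta} \]
have the same source and target, and hence agree. We have therefore lifted the inverse system to a pseudofunctor $\kappa^\op\to h_2\cB$. In the same way, an isomorphism between two such inverse systems lifts to an equivalence of pseudofunctors.

Homotopic natural transformations induce the same transformation on each category $h\Fun(I,-)$. Thus $X\mapsto\Ho(\cC(X))$ is a contravariant pseudofunctor on $h_2\cB$. By composing we get a direct system of derivators in the sense of Appendix \ref{App:colim}. Its transition morphisms commute with Kan extensions by Theorem \ref{Thm:Ho}, so its colimit is a strong stable derivator by Lemma \ref{Lem:colim}. This also proves (2).

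Morphism sets in $\bD(e)$ are colimits of those in the $h\cC(X_\alpha)$. Hence (1) follows from \eqref{eq:Y} and its naturality in $X$.

For (3), the $\kappa$-filtered colimit $\cS:=\colim\cC(X_\alpha)$ is stable and has $\kappa$-small limits and colimits, by \cite[1.1.4.6]{HA} together with \cite[5.5.7.11]{HTT} and its dual. For $I\in\Cat_\kappa$ the functor $h\Fun(I,-)$ commutes with $\kappa$-filtered colimits, so $\Ho(\cS)\simeq\bD$.
\end{proof}

\section{Proof of Theorem \ref*{Thm:Main}}\label{Sec:proof}

We first isolate the properties of the inverse system that we need, and then give an example.

\begin{Prop}\label{Prop:crit}
Suppose that $h\cB$ contains an inverse system $M$ and an object $N$ such that
\begin{enumerate}
\item[(a)] $\Hom(M_\beta,M_\alpha[-r])=0$ for all $\alpha,\beta$ and all $r>0$;
\item[(b)] $N$ is an iterated extension of objects $P[-r]$, with $P$ acyclic for $M$ and $r\geq0$;
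\item[(c)] $\Hom(N,M_\alpha[-1])$, $\Hom(M_\alpha,N[-1])$ and $\Hom(N,N[-1])$ all vanish;
\item[(d)] $\lim^1\Hom(N,M_\alpha)\neq0$.
\end{enumerate}
Then there is an inverse system with terms $X_\alpha=M_\alpha\oplus N$ to which the Key Lemma applies, and for the resulting derivator, $\bD(e)$ admits no fully faithful triangle functor into the homotopy category of a stable $\infty$-category.
\end{Prop}

\begin{proof}
By (d) there are morphisms $c_{\alpha\beta}\colon N\to M_\alpha$, for $\alpha\leq\beta$, which satisfy
\[ c_{\alpha\gamma}=c_{\alpha\beta}+p_{\alpha\beta}c_{\beta\gamma}, \]
but which are not of the form $b_\alpha-p_{\alpha\beta}b_\beta$ for any family $b_\alpha\colon N\to M_\alpha$. The first condition says that the matrices
\[ x_{\alpha\beta}:=\begin{pmatrix}p_{\alpha\beta}&c_{\alpha\beta}\\0&1\end{pmatrix}\colon M_\beta\oplus N\longrightarrow M_\alpha\oplus N \]
form an inverse system in $h\cB$. By (a) and (c) it satisfies the hypothesis of the Key Lemma. Let $\bD$ be the resulting derivator, and regard $h\cB$ as a full subcategory of $\bD(e)$.

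The projections $X_\alpha\to N$ are compatible with the $x_{\alpha\beta}$, so determine a morphism $n\colon Y\to N$. Complete it to an exact triangle
\[ Y'\xrightarrow{\ j\ }Y\xrightarrow{\ n\ }N\longrightarrow Y'[1]. \]
For each $B\in\cB$ we have an exact sequence of direct systems
\[ 0\to\Hom(N,B)\to\Hom(X_\beta,B)\to\Hom(M_\beta,B)\to0. \]
Passing to the colimit, we see that $n^*\colon\Hom(N,B)\to\Hom(Y,B)$ is injective, with cokernel $\colim\Hom(M_\beta,B)$. This holds for all shifts of $B$. The triangle therefore yields an exact sequence
\begin{equation}\label{eq:ses}
0\to\Hom(N,B)\xrightarrow{\ n^*\ }\Hom(Y,B)\xrightarrow{\ j^*\ }\Hom(Y',B)\to0,
\end{equation}
and $\Hom(Y',B)\cong\colim\Hom(M_\beta,B)$. In particular, (a) gives $\Hom(Y',M_\alpha[-r])=0$ for $r>0$. Thus conditions (1) and (2) of Proposition \ref{Prop:lift} hold.

Let $m_\alpha\colon Y\to M_\alpha$ be the morphism represented by the projection $X_\alpha\to M_\alpha$. At stage $\beta\geq\alpha$ it is represented by $(p_{\alpha\beta},c_{\alpha\beta})$, whereas $p_{\alpha\beta}m_\beta$ is represented by $(p_{\alpha\beta},0)$. Hence
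\begin{equation}\label{eq:c}
m_\alpha-p_{\alpha\beta}m_\beta=c_{\alpha\beta}n.
\end{equation}
As $nj=0$, the morphisms $m_\alpha j$ form an element of $\lim\Hom(Y',M_\alpha)$.

Now suppose that $\bD(e)$ admits a fully faithful triangle functor to some $h\cS$. By Proposition \ref{Prop:lift} there are $m'_\alpha\colon Y\to M_\alpha$ with
\[ m'_\alpha=p_{\alpha\beta}m'_\beta \quad\textrm{and}\quad m'_\alpha j=m_\alpha j. \]
Using \eqref{eq:ses}, write $m_\alpha-m'_\alpha=b_\alpha n$. Then \eqref{eq:c} becomes $c_{\alpha\beta}n=(b_\alpha-p_{\alpha\beta}b_\beta)n$. Since $n^*$ is injective we get $c_{\alpha\beta}=b_\alpha-p_{\alpha\beta}b_\beta$, a contradiction.
\end{proof}

\subsection{Construction of \textit{M} and \textit{N}}

Let $\Gamma$ be the $k$-algebra whose modules are the three-term complexes of $k$-modules
\[ V=(V^0\longrightarrow V^1\longrightarrow V^2). \]
When $k$ is a field, it is derived equivalent to the hereditary algebra of type $A_3$. We take $\cW=\cD(k)$ and $\cB=\cD(\Gamma)$.

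Let $P_i$ be the projective module with $\Hom(P_i,V)=V^i$. The module $S=(k\to0\to0)$ has the projective resolution
\[ 0\to P_2\to P_1\to P_0\to S\to0. \]
Let $N$ be the complex $P_2\to P_1\to P_0$, placed in degrees $0,1,2$. Then $N\simeq S[-2]$, and for each module $V$ the complex $\RHom(N,V)$ is $V^0\to V^1\to V^2$, placed in degrees $-2,-1,0$.

Assume now that $\kappa\geq\aleph_3$. By Theorem \ref{Thm:Mitchell} there is an inverse system $A$ of $k$-modules with $\lim^4A\neq0$. By Lemma \ref{Lem:res} it fits in an exact sequence of inverse systems
\[ 0\to A\to E^0\to E^1\to E^2\to Q\to0, \]
with $\lim^sE^i=0$ for $s>0$ and $\lim^1Q\cong\lim^4A$. We define an inverse system of $\Gamma$-modules by
\[ M_\alpha:=(E^0_\alpha\longrightarrow E^1_\alpha\longrightarrow E^2_\alpha), \]
and check the four conditions of Proposition \ref{Prop:crit}.
\begin{enumerate}
\item[(a)] The $M_\alpha$ are modules, so there are no negative extensions between them.
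\item[(b)] Each $P_i$ is acyclic for $M$, since $\RHom(P_i,M_\alpha)=E^i_\alpha$. The object $N$ is an iterated extension of $P_2$, $P_1[-1]$ and $P_0[-2]$.
\item[(c)] The group $\Hom(N,M_\alpha[-1])$ is the cohomology of $E^0_\alpha\to E^1_\alpha\to E^2_\alpha$ in the middle, which is zero. The other two groups are $\Hom(M_\alpha,S[-3])$ and $\Hom(S,S[-1])$, and these are negative extension groups between modules.
\item[(d)] We have $\Hom(N,M_\alpha)=Q_\alpha$, naturally in $\alpha$, and $\lim^1Q\neq0$.
\end{enumerate}
Theorem \ref{Thm:Main} now follows from Proposition \ref{Prop:crit}.

\section{A derivator with two models}

In this section we prove Theorem \ref{Thm:Two}. Let $k$ be a field, and take $\cW=\cB=\cD(k)$.

By Theorem \ref{Thm:Mitchell} there is an inverse system $A$ of vector spaces with $\lim^3A\neq0$. We may assume that it has as a direct summand the system $\alpha\mapsto k^\alpha$ of functions $\alpha\to k$, with the restriction maps. Evaluation at $\alpha$ is then a linear form on $A_{\alpha+1}$ whose pull-back to $A_\beta$ does not factor through $A_\alpha$ for any $\beta>\alpha$. Therefore
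\begin{equation}\label{eq:grow}
\Hom(A_\alpha,k)\to\colim_\beta\Hom(A_\beta,k) \quad\textrm{is not surjective for any }\alpha.
\end{equation}

An element $g\in\lim^3A$ is a morphism from the constant diagram $k[-3]$ to $A$ in $h\Fun(\kappa^\op,\cD(k))$. Let $X^g$ be its cone. This has cohomology $A$ in degree 0, and the constant system $k$ in degree 2.

Every complex of vector spaces splits into shifts of its cohomology, and morphisms in $h\cD(k)$ are determined by their effect on cohomology. So the inverse system underlying $X^g$ in $h\cD(k)$ is $A_\alpha\oplus k[-2]$, whatever $g$ is, and it satisfies the hypothesis of the Key Lemma. By parts (2) and (3) of that lemma, the stable $\infty$-categories
\[ \cS^g:=\colim_\alpha\cC(X^g_\alpha) \]
all have equivalent derivators on $\Cat_\kappa$. We shall show that $\cS^g$ is not equivalent to $\cS^0$ when $g\neq0$.

\begin{Lem}\label{Lem:exc}
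The objects of $\cS^g$ whose graded endomorphism ring is a field are precisely the shifts of $Y$ and of $ik$.
\end{Lem}

\begin{proof}
Let $Z=(W,B,\phi)$ come from $\cC(X^g_\alpha)$. If $B=0$ or $W=0$, then by \eqref{eq:map} its graded endomorphism ring is that of $W$ or of $B$, respectively. This is a field exactly when the complex in question is a shift of $k$.

Suppose instead that both $W$ and $B$ are non-zero. Taking the colimit of \eqref{eq:map} gives a fibre sequence
\[ \map(Z,Z)\to\map(W,W)\oplus\map(B,B)\to\colim_\beta\map(W,\RHom(X^g_\beta,B)), \]
whose second map factors through the term $\beta=\alpha$. Each of $W$ and $B$ has a shift of $k$ as a direct summand. Hence the direct system of homotopy groups on the right has $\Hom(A_\beta,k)$ as a direct summand. By \eqref{eq:grow} the second map is not surjective on homotopy groups.

It follows that the ring homomorphism from $\pi_*\map(Z,Z)$ to the non-zero ring $\pi_*\map(W,W)\times\pi_*\map(B,B)$ has non-zero kernel. So $\pi_*\map(Z,Z)$ is not a field.
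\end{proof}

Consider now the functor from vector spaces to spectra given by
\[ R^g(V):=\map(Y,iV)=\colim_\beta\map(X^g_\beta,V). \]
Its homotopy groups are $\colim\Hom(A_\beta,V)$ in degree 0 and $V$ in degree 2.

\begin{Lem}\label{Lem:R}
We have $g=0$ if and only if the map
\[ \pi_0\lim_\alpha R^g(V_\alpha)\longrightarrow\lim_\alpha\pi_0R^g(V_\alpha) \]
is surjective for every inverse system of vector spaces $V$.
\end{Lem}

\begin{proof}
Set $R(V):=\colim\map(A_\beta,V)$, which is concentrated in degree zero. We have a natural fibre sequence
\[ R^g(V)\longrightarrow R(V)\xrightarrow{\ g^*\ }\map(k[-3],V), \]
and $\pi_0R^g(V)=\pi_0R(V)$. Thus, for an inverse system $V$, the target of the map in the lemma is $\pi_0\lim R(V_\alpha)$. The map is surjective if and only if
\[ g^*\colon\pi_0\lim R(V_\alpha)\longrightarrow\pi_0\lim\map(k[-3],V_\alpha)={\lim}^3V \]
is zero. This certainly holds if $g=0$.

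For the converse, recall that for diagrams $U,V\colon\kappa^\op\to\cD(k)$ there is a natural map
\[ \map(U,V)\longrightarrow\lim_\alpha\colim_\beta\map(U_\beta,V_\alpha), \]
which is an equivalence when $U$ is constant. Take $V=A$, and let $\iota\in\pi_0\lim R(A_\alpha)$ be the image of the identity of $A$. Naturality in $U$, applied to $g\colon k[-3]\to A$, gives $g^*(\iota)=g$.
\end{proof}

Suppose now that $\Phi\colon\cS^0\to\cS^g$ is an equivalence. By Lemma \ref{Lem:exc} it permutes the shifts of $Y$ and $ik$. Since $\map(ik,Y)=0$ and $\map(Y,ik)\neq0$, it cannot exchange the two families. After composing with a shift we may thus assume that
\[ \Phi(ik)\simeq ik \quad\textrm{and}\quad \Phi(Y)\simeq Y[a] \quad\textrm{for some }a\in\mathbb Z. \]

By \eqref{eq:map}, an object $Z$ lies in the essential image of $i$ if and only if $\map(Z,Y)=0$. So $\Phi$ restricts to an autoequivalence of $\cD(k)$ fixing $k$. This preserves the complexes $B$ for which $\map(k,B)$ is concentrated in degree zero, and so induces an autoequivalence $\Psi$ of the category of vector spaces.

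We obtain an equivalence of functors $R^0\simeq R^g\Psi[-a]$. Both $R^0(k)$ and $R^g(k)$ have non-zero homotopy exactly in degrees 0 and 2, so $a=0$. Lemma \ref{Lem:R} now gives $g=0$, and Theorem \ref{Thm:Two} is proved.

\section{Locally small derivators}

To prove Theorem \ref{Thm:Small} we change $\cB$, so that the direct systems defining the morphism sets become eventually constant. Large categories built in this way go back to Freyd; compare \cite{CN}.

Keep the $\Gamma$-modules $P_i$ and $M_\alpha$ from Section \ref{Sec:proof}. Let $\cA$ be the $k$-linear category with objects $P_0,P_1,P_2$ and $\widetilde M_\alpha$. The morphisms between the $P_i$ are those of $\Gamma$-modules, and
\[ \cA(P_i,\widetilde M_\alpha)=E^i_\alpha, \qquad \cA(\widetilde M_\alpha,P_i)=0, \qquad \cA(\widetilde M_\beta,\widetilde M_\alpha)=\begin{cases}k\,p_{\alpha\beta}&\textrm{if }\alpha\leq\beta,\\0&\textrm{otherwise.}\end{cases} \]
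Here $k\,p_{\alpha\beta}$ is free of rank one. Composition is given by the $\Gamma$-module structures and the transition maps of $M$. We identify each object of $\cA$ with the right $\cA$-module it represents.

Say that $B\in\cD(\cA)$ is constant from $\alpha$ onwards if $B(\widetilde M_\alpha)\to B(\widetilde M_\beta)$ is an equivalence for all $\beta\geq\alpha$. Let $\cB$ consist of those $B$ which are constant from some point onwards. Since $\kappa$ is regular, $\cB$ is closed under $\kappa$-small limits and colimits. It also contains the representable modules.

Let $N$ again be the complex $P_2\to P_1\to P_0$. Conditions (a)--(d) hold for $\widetilde M$ and $N$. Indeed, the $\widetilde M_\alpha$ are modules, the complexes $\RHom(P_i,\widetilde M_\alpha)$, $\RHom(N,\widetilde M_\alpha)$ and $\RHom(N,N)$ are the same as before, and $\RHom(\widetilde M_\alpha,N)=0$. So Proposition \ref{Prop:crit} yields a derivator $\bD$ as in Theorem \ref{Thm:Main}.

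Let $\cC_\alpha\subset\cC(X_\alpha)$ be the full stable subcategory of those triples whose component $B$ is constant from $\alpha$ onwards.

\begin{Lem}\label{Lem:ff}
For each $I\in\Cat_\kappa$ the functors $h\Fun(I,\cC_\alpha)\to\bD(I)$ are fully faithful. Any set of fewer than $\kappa$ objects of $\bD(I)$ lies in the essential image of one of them.
\end{Lem}

\begin{proof}
If $B$ is constant from $\alpha$ onwards and $\beta\geq\alpha$, then $\RHom(X_\alpha,B)\to\RHom(X_\beta,B)$ is given by a triangular matrix with invertible diagonal entries, so is an equivalence. By \eqref{eq:map} the functor $\cC_\alpha\to\cC(X_\beta)$ is fully faithful. The same is then true on $I$-shaped diagrams, and the first claim follows on taking the colimit over $\beta$. The second claim holds because $\kappa$ is regular.
\end{proof}

The triples $(W,B,\phi)$ can be viewed as dg modules over a triangular matrix dg category, with diagonal entries $k$ and $\cA$ and off-diagonal entry a complex representing $X_\alpha$. Hence $h\cC_\alpha$ is algebraic, and Lemma \ref{Lem:ff} gives part (1) of Theorem \ref{Thm:Small}.

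Part (2) follows from the next result, together with Theorem \ref{Thm:BLH}.

\begin{Prop}
Let $\kappa$ be inaccessible, and suppose that there is an inverse system $A$ of abelian groups of cardinality less than $\kappa$ with $\lim^4A\neq0$. Then $\bD$ can be chosen so that, in addition, all its morphism sets have cardinality less than $\kappa$.
\end{Prop}

\begin{proof}
Call a set small if it has cardinality less than $\kappa$. Take $k=\mathbb Z$. By Lemma \ref{Lem:res} we may assume that all $E^i_\alpha$ are small, and so $\cA$ has small morphism sets.

Let $\cW$ consist of the complexes with small cohomology. Shrink $\cB$ by requiring that $B(a)\in\cW$ for all $a\in\cA$. Since $\kappa$ is inaccessible, both categories are closed under $\kappa$-small limits and colimits. Also, $\cB$ still contains the representable modules. So the construction above and Lemma \ref{Lem:ff} apply unchanged.

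Let $\cA_\alpha\subset\cA$ be the full subcategory on the $P_i$ and the $\widetilde M_\xi$ with $\xi\leq\alpha$. For $\beta\geq\alpha$, the functors $\cA(\widetilde M_\beta,-)$ and $\cA(\widetilde M_\alpha,-)$ have isomorphic restrictions to $\cA_\alpha$. Therefore, if $B$ is constant from $\alpha$ onwards, then it is the derived left Kan extension of its restriction to $\cA_\alpha$. Thus $\map(B,B')$ can be computed over the small category $\cA_\alpha$, and has small homotopy groups for all $B'\in\cB$.

By \eqref{eq:map}, all mapping spectra in $\cC_\alpha$ have small homotopy groups. Those in $\Fun(I,\cC_\alpha)$ are $\kappa$-small limits of these, so have small homotopy groups as well. We conclude using Lemma \ref{Lem:ff}.
\end{proof}

\appendix

\section{Filtered colimits of derivators}\label{App:colim}

A direct system of derivators on $\Cat_\kappa$ consists of derivators $\bD_\alpha$, strict morphisms $T_{\alpha\beta}\colon\bD_\alpha\to\bD_\beta$ for $\alpha\leq\beta$, and invertible modifications $t_{\alpha\beta\gamma}\colon T_{\beta\gamma}T_{\alpha\beta}\to T_{\alpha\gamma}$ such that
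\[ t_{\alpha\gamma\delta}\circ(T_{\gamma\delta}\,t_{\alpha\beta\gamma})=t_{\alpha\beta\delta}\circ(t_{\beta\gamma\delta}\,T_{\alpha\beta}). \]
We normalise so that $T_{\alpha\alpha}=1$, and $t_{\alpha\beta\gamma}=1$ whenever $\alpha=\beta$ or $\beta=\gamma$.

Its colimit $\bD$ is defined as follows. The objects of $\bD(I)$ are the pairs $(\alpha,D)$ with $D\in\bD_\alpha(I)$, and
\[ \Hom\big((\alpha,D),(\beta,D')\big):=\colim_{\gamma\geq\alpha,\beta}\Hom(T_{\alpha\gamma}D,T_{\beta\gamma}D'). \]
The transition map from $\gamma$ to $\delta$ sends $f$ to $t_{\beta\gamma\delta}\circ T_{\gamma\delta}(f)\circ t_{\alpha\gamma\delta}^{-1}$. These maps compose correctly by the condition on $t$.

Setting $u^*(\alpha,D):=(\alpha,u^*D)$, and likewise for natural transformations, makes $\bD$ a 2-functor. We have strict morphisms $T_\alpha\colon\bD_\alpha\to\bD$, with $T_\beta T_{\alpha\beta}\cong T_\alpha$.

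\begin{Lem}\label{Lem:colim}
Suppose that each $\bD_\alpha$ is strong and stable, and that each $T_{\alpha\beta}$ commutes with all $u_!$ and $u_*$. Then $\bD$ is a strong stable derivator, and each $T_\alpha$ commutes with all $u_!$ and $u_*$.
\end{Lem}

\begin{proof}
As $\kappa$ is regular, any collection of fewer than $\kappa$ objects, morphisms and equations comes, up to isomorphism, from a single stage. In particular, a morphism of $\bD_\alpha(I)$ becomes invertible in $\bD(I)$ if and only if it becomes invertible in some $\bD_\beta(I)$. We check the axioms in turn.
\begin{enumerate}
\item[(D1)] A $\kappa$-small family of objects comes from one stage, where it can be assembled. This gives essential surjectivity. Full faithfulness holds because $\kappa$-filtered colimits of sets commute with $\kappa$-small products.
\item[(D2)] Suppose that a morphism is pointwise invertible. It has fewer than $\kappa$ components, so they are all invertible at some common stage, and there the morphism itself is invertible.
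\item[(D3)] Take $D\in\bD_\alpha(I)$ and $D'\in\bD_\beta(J)$. For each $\gamma\geq\alpha,\beta$, the unit $D\to u^*u_!D$ induces a bijection
\[ \Hom(T_{\alpha\gamma}u_!D,T_{\beta\gamma}D')\xrightarrow{\ \sim\ }\Hom(T_{\alpha\gamma}D,u^*T_{\beta\gamma}D'), \]
since $T_{\alpha\gamma}$ commutes with $u_!$. Taking the colimit shows that $T_\alpha$ sends the unit to a universal arrow. Hence $u_!$ exists for $\bD$, and $T_\alpha$ commutes with it. The case of $u_*$ is dual.
\item[(D4)] By the previous point, the canonical maps for $T_\alpha D$ are isomorphic to the images of those for $D$.
\end{enumerate}

If $F$ is free on a finite quiver, then objects and morphisms of $\bD(I)^F$ are given by finitely many objects, morphisms and equations. They therefore come from some stage and can be lifted there, so $\bD$ is strong.

Finally, $T_\alpha$ preserves initial and terminal objects, so $\bD(e)$ has a zero object. A square is cartesian, or cocartesian, precisely when a certain unit, or counit, is invertible. So $T_\alpha D$ is cartesian if and only if some $T_{\alpha\beta}D$ is cartesian, and similarly for cocartesian squares. Thus $\bD$ is stable.
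\end{proof}

\section{Derived limits}

We refer to \cite{Jensen} for the derived functors $\lim^s$ on inverse systems of $k$-modules. Recall that $\lim^1A$ is the group of families $c_{\alpha\beta}\in A_\alpha$, for $\alpha\leq\beta$, satisfying $c_{\alpha\gamma}=c_{\alpha\beta}+p_{\alpha\beta}c_{\beta\gamma}$, modulo those of the form $b_\alpha-p_{\alpha\beta}b_\beta$.

\begin{Lem}\label{Lem:res}
Every inverse system $A$ of $k$-modules fits in an exact sequence
\[ 0\to A\to E^0\to E^1\to E^2\to Q\to0 \]
with $\lim^sE^i=0$ for all $s>0$, and then $\lim^1Q\cong\lim^4A$. If $\kappa$ is inaccessible and all $A_\alpha$ have cardinality less than $\kappa$, then we can arrange the same for all $E^i_\alpha$.
\end{Lem}

\begin{proof}
Set $E^0_\alpha:=\prod_{\xi\leq\alpha}A_\xi$, with the projections as transition maps. The transition maps of $A$ define an embedding $A\to E^0$. The system $E^0$ is the product over $\xi$ of the systems coinduced from $A_\xi$ at the index $\xi$, so its higher limits vanish.

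Now repeat this twice, each time with the cokernel of the previous embedding. The isomorphism follows by dimension shifting, and the bound on cardinalities is immediate from the construction.
\end{proof}

Mitchell showed that, over any non-zero ring, a directed set of cofinality $\aleph_n$ has cohomological dimension $n+1$, and that the dimension is infinite if the cofinality is at least $\aleph_\omega$. By dimension shifting we can restate this as follows.

\begin{Thm}[\cite{Mitchell}]\label{Thm:Mitchell}
Let $k$ be a non-zero ring, $n\geq0$ an integer, and $\kappa\geq\aleph_n$ a regular cardinal. Then there is an inverse system $A$ of $k$-modules, indexed by $\kappa$, with $\lim^{n+1}A\neq0$.
\end{Thm}

The terms of such a system may have cardinality $\kappa$. In the constructible universe one can do better. The following is stated by Bergfalk and Lambie-Hanson as the non-vanishing of the \v Cech cohomology of $\kappa$, which they compute using the cover by initial segments and the presheaf of finitely supported functions.

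\begin{Thm}[\cite{BLH}]\label{Thm:BLH}
Assume $V=L$. Let $n\geq1$, and let $\kappa\geq\aleph_n$ be a regular cardinal which is not weakly compact. Then the inverse system $A_\alpha:=\bigoplus_{\xi<\alpha}\mathbb Z$, with the projections as transition maps, satisfies $\lim^nA\neq0$.
\end{Thm}

\end{document}
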